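# Higher Koszul duality and higher representation infinite algebras for Gorenstein algebras of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haugland and Sandøy proved that a graded Frobenius algebra of highest degree $a$ is $n$-$T$-Koszul, for a Nakayama-invariant tilting module $T$, exactly when a certain object of its stable category is tilting with $(na-1)$-representation infinite endomorphism algebra. We extend this to finite dimensional Iwanaga–Gorenstein algebras, and to Artin–Schelter Gorenstein algebras of any dimension $e$, where $na-1$ becomes $na+e-1$. We also find the correct statement when $T$ is not Nakayama-invariant. We give applications to commutative Gorenstein rings, one-point extensions and Geigle–Lenzing projective spaces.

## 1. Introduction

Let $k$ be an algebraically closed field and $D$ the graded $k$-dual. Modules are right modules, and $M\langle j\rangle_i=M_{i-j}$. Throughout, $\Lambda=\bigoplus_{i\ge0}\Lambda_i$ is a locally finite graded algebra, and $A=\Lambda_0$ has finite global dimension.

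Given a tilting $A$-module $T$ and $n\ge1$, the algebra $\Lambda$ is *$n$-$T$-Koszul* if $\operatorname{Ext}^l_{\operatorname{gr}\Lambda}(T,T\langle j\rangle)=0$ for $l\ne nj$.

A finite dimensional algebra $B$ is *$d$-representation infinite* ($d$-RI) if $\operatorname{gl.dim}B\le d$ and $\nu_d^{-j}B$ is a module for all $j\ge0$. Here $\nu_d=-\otimes_B^{\mathbf L}DB[-d]$ [HIO]. A *$d$-RI tilting object* is a tilting object whose endomorphism algebra is $d$-RI.

### Known results

**Theorem** (Haugland–Sandøy [HS, Theorem 1]). *Let $\Lambda$ be finite dimensional graded Frobenius of highest degree $a\ge1$, with Nakayama automorphism $\mu$. Let $T$ be a basic tilting $A$-module with $T_\mu\simeq T$. Then $\Lambda$ is $n$-$T$-Koszul if and only if $\widetilde T=\bigoplus_{i=0}^{a-1}\Omega^{-ni}T\langle i\rangle$ is an $(na-1)$-RI tilting object of $\underline{\operatorname{gr}}\,\Lambda$.*

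To my knowledge this is the most general characterization of its kind. It has Koszul dual predecessors in [BP, MM].

In dimension one, tilting objects of graded singularity categories were constructed by Buchweitz–Iyama–Yamaura [BIY] and Iyama–Kimura–Ueyama [IKU]. Their existence theorems do not decide when the endomorphism algebra is higher representation infinite. Hanihara [Ha] found such tilting objects for certain Veronese and Segre rings. Those rings have negative $a$-invariant, whereas ours have positive $a$-invariant.

### Setting

Assume from now on that $\Lambda$ is *Gorenstein*, meaning noetherian and of finite injective dimension on both sides. Put
$$\mathcal D=D^b(\operatorname{gr}\Lambda),\qquad \mathcal S=\mathcal D/\mathcal P\simeq\underline{\mathrm{CM}}^{\mathbb Z}\Lambda,\qquad \mathcal Q=D^b(\operatorname{qgr}\Lambda),$$
where $\mathcal P$ consists of the perfect complexes. Let $\pi\colon\mathcal D\to\mathcal Q$ be the quotient functor. Write $X^*=\mathbf R\!\operatorname{Hom}_\Lambda(X,\Lambda)$, and let $L=\mathbf R\Gamma_{\mathfrak m}$ be local cohomology at $\mathfrak m=\Lambda_{>0}$.

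We also assume that $\Lambda$ has a *Nakayama functor*. This is a triangle autoequivalence $\nu$ of $\mathcal D$ that commutes with $\langle1\rangle$ and satisfies $\nu\mathcal P=\mathcal P$ and
$$L\nu X\simeq D(X^*)\quad\text{for all }X\in\mathcal D.\tag{1}$$
There are two main cases.

* $\Lambda$ is any finite dimensional Gorenstein algebra. Then $\nu=-\otimes^{\mathbf L}_\Lambda D\Lambda$ and $\mathcal Q=0$.
* $\Lambda$ is *AS-Gorenstein of dimension $e$ and $a$-invariant $a$*. This means that for some graded automorphism $\mu$, the bimodule $\omega={}_1\Lambda_\mu\langle-a\rangle$ satisfies $L\omega\simeq D\Lambda[-e]$ as bimodules. Then $\nu X=X_\mu\langle-a\rangle[e]$. For $e=0$ these are the graded Frobenius algebras of highest degree $a$.

In the second case, (1) is local duality. Indeed, write $X\simeq P^*$ for a resolution $P$ of $X^*$ by finitely generated projectives. The terms of $P^*\otimes\omega$ have local cohomology only in degree $e$, so $L(X\otimes\omega)[e]\simeq P^*\otimes D\Lambda=DP$.

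Fix $d\ge0$ and put
$$F=\langle1\rangle[n],\qquad G=\nu^{-1}[d+1].$$
Let $T=\bigoplus_sT^s$ be a basic tilting $A$-module with indecomposable summands $T^s$. We replace the condition $T_\mu\simeq T$ by the following.

> **(N)** $GT^s\simeq F^{a_s}T^{\sigma(s)}$ for a permutation $\sigma$ and integers $a_s\ge0$ which are not all zero on any $\sigma$-orbit.

Put $W=\bigoplus_s\bigoplus_{i=1}^{a_s}F^{-i}T^s$. If $\Lambda$ is AS-Gorenstein with $a\ge1$ and $T_\mu\simeq T$, then (N) holds with all $a_s=a$ and
$$d=na+e-1.$$
In that case $W\simeq F^{-a}\widetilde T$ in $\mathcal S$.

Let $\mathbf R\Gamma_*$ be the derived section functor. For $E\in\mathcal Q$, put
$$E_i=(\mathbf R\Gamma_*E)_i\in D^b(A),\qquad \Phi E=(\mathbf R\Gamma_*E)_{\ge0}\in\mathcal D.$$
Call $E$ *regular* if
$$\operatorname{Ext}_A^l(E_i,T)=0\quad(i\ge0,\ l>ni),\qquad \operatorname{Ext}_A^l(T,E_{-i})=0\quad(i\ge1,\ l\ge ni).$$
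Only finitely many of these conditions are non-trivial. For a sheaf $E$, with $A=k$ and $n=1$, they express Castelnuovo–Mumford $0$-regularity.

### New results

**Theorem 1.** *Assume* (N). *For every $E\in\mathcal Q$ the following are equivalent.*

1. *$\Lambda$ is $n$-$T$-Koszul, and $E$ is a regular tilting object of $\mathcal Q$ with $\operatorname{gl.dim}\operatorname{End}_{\mathcal Q}(E)\le d$.*
2. *$W\oplus\Phi E$ is a $d$-RI tilting object of $\mathcal S$.*

*Moreover, if $W$ is a direct summand of any $d$-RI tilting object of $\mathcal S$, then $\Lambda$ is $n$-$T$-Koszul.*

If $\Lambda$ is finite dimensional, then $E=0$, and the theorem says that $\Lambda$ is $n$-$T$-Koszul if and only if $W$ is a $d$-RI tilting object. The Frobenius case of this is the Haugland–Sandøy theorem. We make no coherence assumption on the Koszul dual.

Section 6 gives these consequences.

* If $A$ is semisimple and $E$ is a sheaf, a twist of $E$ is always regular (Corollary 8).
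* The coordinate ring of an arithmetically Gorenstein set of points, with $a\ge1$, is Koszul if and only if $\mathcal S$ is the derived category of *some* $a$-RI algebra (Corollary 9).
* One-point extensions by faithful modules have a Koszul criterion for being $n$-RI (Corollary 10).
* A Geigle–Lenzing projective space of dimension $d$, with $m$ weights all equal to $2$, is derived equivalent to a $d$-RI algebra if $d+3\le m\le(3d+4)/2$ (Corollary 11). An expectation of [HIMO] predicts this. The cases proved there have $m\le d+2$.

Section 7 removes the hypothesis $T_\mu\simeq T$ by twisting the Koszul condition. It also shows that, without the twist, both implications of the Haugland–Sandøy theorem can fail. We do not treat the representation finite theorem of [HS].

Section 3 adapts Orlov's semiorthogonal decomposition [Or, BS]. The main new step is Proposition 7, which is inspired by the comparison of Castelnuovo–Mumford and Tor regularity in [AE, Jo].

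## 2. Preliminaries

An unadorned $\operatorname{Hom}$ is taken in $D(\operatorname{Gr}\Lambda)$, and $\operatorname{Hom}_A$ is taken in $D(A)$. Put $\operatorname{Hom}^*(X,Y)=\bigoplus_l\operatorname{Hom}(X,Y[l])$. Subscripts on complexes refer to the internal grading. A complex *lives* in a set of degrees if its cohomology does. Let $\mathcal D_{\ge0}\subseteq\mathcal D$ consist of the objects living in degrees $\ge0$.

We use the following standard facts.

**(P1)** If $X\in\mathcal D$ lives in degrees $\ge i$ and $Z$ lives in degrees $\le i$, then $\operatorname{Hom}(X,Z)=\operatorname{Hom}_A(X_i,Z_i)$. To see this, resolve $X$ by projectives generated in degrees $\ge i$.

**(P2)** For $X,Y\in\mathcal D$ and fixed $l$, we have $\operatorname{Hom}(X,Y[l])=\operatorname{Hom}(X,Y_{\le m}[l])$ for $m\gg0$. Indeed, only finitely many terms of a resolution of $X$ by finitely generated projectives are involved. The same holds for left modules.

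**(P3)** By (1), $LX$ has bounded, locally finite cohomology which vanishes in large internal degrees. The triangle $LX\to X\to\mathbf R\Gamma_*\pi X\to$ gives a long exact sequence
$$\cdots\to\operatorname{Hom}(Y,LX[l])\to\operatorname{Hom}(Y,X[l])\to\operatorname{Hom}_{\mathcal Q}(\pi Y,\pi X[l])\to\cdots.\tag{2}$$
It also shows that $\Phi\colon\mathcal Q\to\mathcal D$ is well defined, with
$$\pi\Phi E\simeq E,\qquad L\Phi E\simeq(\mathbf R\Gamma_*E)_{<0}[-1].\tag{3}$$
If $LX$ lives in negative degrees, then $X_{\ge0}\simeq\Phi\pi X$.

**(P4)** Buchweitz [Bu, §6.2] constructs a long exact sequence, natural in $Y$,
$$\cdots\to H^l(Y\otimes^{\mathbf L}_\Lambda X^*)_0\to\operatorname{Hom}(X,Y[l])\to\operatorname{Hom}_{\mathcal S}(X,Y[l])\to\cdots.$$
By (1) and adjunction it becomes
$$\cdots\to D\operatorname{Hom}(Y,L\nu X[-l])\to\operatorname{Hom}(X,Y[l])\to\operatorname{Hom}_{\mathcal S}(X,Y[l])\to D\operatorname{Hom}(Y,L\nu X[-l-1])\to\cdots.\tag{4}$$
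All terms of (2) and (4) are finite dimensional.

**(P5)** Let $\mathcal B$ be a thick subcategory of a triangulated category, and suppose $\operatorname{Hom}^*(Y\oplus Z,\mathcal B)=0$. If $Z\in\operatorname{thick}(Y,\mathcal B)$, then $Z\in\operatorname{thick}Y$. This holds because the left orthogonal of $\mathcal B$ embeds fully faithfully in the Verdier quotient by $\mathcal B$.

**(P6)** The categories $\mathcal S$ and $\mathcal Q$ are algebraic and idempotent complete. So a tilting object whose endomorphism algebra $B$ has finite global dimension gives an equivalence with $D^b(B)$ [Ke].

For such $B$ we have $\operatorname{gl.dim}B=\max\{l:\operatorname{Ext}_B^l(DB,B)\ne0\}$. Hence $\operatorname{gl.dim}B\le d$ if and only if $H^l(\nu_d^{-j}B)=0$ for all $j\ge0$ and $l>0$. Likewise, $B$ is $d$-RI if and only if this vanishing holds for all $j\ge0$ and $l\neq0$.

A finite dimensional triangular matrix algebra has finite global dimension if and only if its diagonal blocks do.

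We need the following form of Auslander–Reiten duality.

**Lemma 2.** *Let $X\in\mathcal D$. Suppose that $\pi X=0$ or that $\mathcal Q$ has a Serre functor. Then*
$$D\operatorname{Hom}_{\mathcal S}(X,-)\simeq\operatorname{Hom}_{\mathcal S}(-,G^{-1}X[d]).$$

*Proof.* Put $Y=\nu X$, so that $G^{-1}X[d]=Y[-1]$. Let $N$ be a graded Cohen–Macaulay module. For all $l$ beyond a bound independent of $N$, we have
$$\operatorname{Hom}(Y,L\nu N[-l])=0,\qquad \operatorname{Hom}_{\mathcal Q}(\pi N,\pi Y[l])=0,\qquad \operatorname{Hom}(X,N[-l])=0.$$
The first and third hold because $L\nu N\simeq D(N^*)$ and $N$ are modules.

For the second, suppose first that $\mathcal Q$ has a Serre functor $\mathbb S$. The group is then dual to $\operatorname{Hom}_{\mathcal Q}(\mathbb S^{-1}\pi Y,\pi N[-l])$, which vanishes for large $l$.

Suppose instead that $\pi X=0$. Then $\pi Y=0$ provided that $\nu$ preserves complexes with finite dimensional cohomology. We take this as part of the hypothesis in this case. It follows from (N), and more generally from condition (H) below, which is in force whenever we use the lemma.

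Now fix a large $l$. Applying (4), (2) and (4) in turn gives
$$\operatorname{Hom}_{\mathcal S}(N,Y[l])\simeq\operatorname{Hom}(N,Y[l])\simeq\operatorname{Hom}(N,LY[l])\simeq D\operatorname{Hom}_{\mathcal S}(X,N[-l-1]),$$
naturally in $N$. The functor $N\mapsto N[-l-1]$ from Cohen–Macaulay modules to $\mathcal S$ is full and dense, so the claim follows. ∎

## 3. A general form of the theorem

For each $i\in\mathbb Z$ let $T_i\in D^b(A)$ be a tilting complex, and put $U_i=T_i\langle i\rangle\in\mathcal D$. Let $\mathcal U$, $\mathcal U_{<0}$ and $\mathcal U_{\ge0}$ be the additive closures of the $U_i$ with $i$ in the indicated range. In Sections 3–5 we assume only the following.

> **(H)** There is an object $W$ with $\mathcal U_{<0}=\operatorname{add}\{G^jW:j\le0\}$ and $\mathcal U_{\ge0}=\operatorname{add}\{G^jW:j\ge1\}$.

The Koszul condition becomes:

> **(K)** $\operatorname{Hom}(\mathcal U,\mathcal U[l])=0$ for all $l\ne0$.

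For $X\in\mathcal D$ we consider two further conditions:

> **(R1)** $\operatorname{Hom}_A(X_i,T_i[l])=0$ for all $i\in\mathbb Z$ and $l>0$.
>
> **(R2)** $\operatorname{Hom}_A(T_i,(LX)_i[l])=0$ for all $i\in\mathbb Z$ and $l>0$.

**Theorem 3.** *Assume* (H), *and let $E\in\mathcal Q$. Then $W\oplus\Phi E$ is a $d$-RI tilting object of $\mathcal S$ if and only if all of the following hold:*

* *condition* (K);
* *$\Phi E$ satisfies* (R1) *and* (R2);
* *$E$ is a tilting object of $\mathcal Q$ with $\operatorname{gl.dim}\operatorname{End}_{\mathcal Q}(E)\le d$.*

*Moreover,* (K) *holds whenever $W$ is a summand of a $d$-RI tilting object.*

*Theorem 3 implies Theorem 1.* Take $T_i=T[ni]$, so that $U_i=F^iT$. By (N), $G$ permutes the objects $F^iT^s$. Along each orbit, the degree $i$ is non-decreasing and unbounded in both directions. The last members of negative degree in the orbits are the $F^{-i}T^s$ with $1\le i\le a_s$. Thus (H) holds with the object $W$ of Section 1.

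Condition (K) is $n$-$T$-Koszulity. By (3), $\Phi E$ satisfies (R1) and (R2) exactly when $E$ is regular. ∎

Since $A$ has finite global dimension, each $T_i$ generates $D^b(A)$. So $\operatorname{thick}\mathcal U$ consists of all complexes with finite dimensional cohomology. By (H), $G\mathcal U=\mathcal U$. Hence $G$ and $\nu$ preserve these complexes, and $G$ acts on $\mathcal Q$ as well as on $\mathcal S$.

Applying (P1) in the lowest degree of $X$ shows that $X\in\mathcal D_{\ge0}$ if and only if $\operatorname{Hom}^*(X,\mathcal U_{<0})=0$. Since $G^{-1}\mathcal U_{<0}\subseteq\mathcal U_{<0}$, we get
$$G\mathcal D_{\ge0}\subseteq\mathcal D_{\ge0}.\tag{5}$$

**Lemma 4.** *Let $X,Y\in\mathcal D$, and suppose that $LX$ lives in negative degrees.*

(a) *If $Y\in\mathcal D_{\ge0}$, then $\operatorname{Hom}^*(Y,X)\to\operatorname{Hom}^*_{\mathcal Q}(\pi Y,\pi X)$ is bijective.*

(b) *If $GY\in\mathcal D_{\ge0}$, then $\operatorname{Hom}^*(X,Y)\to\operatorname{Hom}^*_{\mathcal S}(X,Y)$ is bijective.*

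*Proof.* Part (a) follows from (P1) and (2).

For (b), use (a) for $GY$ and then apply $G^{-1}$. This shows that $\operatorname{Hom}^*(Y,\nu X)\to\operatorname{Hom}^*_{\mathcal Q}(\pi Y,\pi\nu X)$ is bijective. By (2), $\operatorname{Hom}^*(Y,L\nu X)=0$. Now apply (4). ∎

**Lemma 5.**

(a) *$\Phi\colon\mathcal Q\to\mathcal S$ is fully faithful, and $\operatorname{Hom}^*_{\mathcal S}(\Phi\mathcal Q,W)=0$.*

(b) *$\operatorname{End}_{\mathcal S}(W)$ has finite global dimension.*

(c) *$\mathcal S=\operatorname{thick}(W,\Phi\mathcal Q)$.*

*Proof.* Part (a) follows from (3), (5), Lemma 4 and (P1).

Put $\mathcal B=\operatorname{thick}(G^{-1}\mathcal U_{<0})\subseteq\mathcal D$. Since $GW\in\mathcal D_{\ge0}$, we have $\operatorname{Hom}^*(W,\mathcal B)=0$.

(b) Choose $m$ such that $W\in\operatorname{add}U$, where $U=U_{-m}\oplus\dots\oplus U_{-1}$. By (P1), $\operatorname{End}U$ is triangular with diagonal blocks $\operatorname{End}_A(T_i)$. These are derived equivalent to $A$, so $\operatorname{End}U$ has finite global dimension.

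By (H), $\operatorname{add}U=\operatorname{add}(W\oplus W')$ for some $W'\in\mathcal B$. Thus $\operatorname{End}W$ is a diagonal block of a triangular algebra Morita equivalent to $\operatorname{End}U$. Finally, $\operatorname{End}W=\operatorname{End}_{\mathcal S}W$ by Lemma 4(b).

(c) If $Y\in\mathcal D$ has lowest degree $i$, then the map $Y_i\otimes_A^{\mathbf L}\Lambda\langle i\rangle\to Y$ has perfect source, and its cone lives in degrees $>i$. By iteration, every object of $\mathcal S$ is represented by some $Y\in\mathcal D_{\ge0}$.

The same procedure applied to $Y^*$ gives a triangle $P\to Y^*\to Z\to$. Here $Z$ lives in positive degrees, and $P$ is a bounded complex of projectives generated in degrees $\le0$. Dualizing shows that $Z^*\in\mathcal D_{\ge0}$ and that $Z^*\simeq Y$ in $\mathcal S$.

Put $X=G^{-1}(Z^*)$. By (1), $LX\simeq DZ[-d-1]$ lives in negative degrees. As $G$ is an autoequivalence of $\mathcal S$, every object of $\mathcal S$ is represented by such an $X$.

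In the triangle $X_{\ge0}\to X\to X_{<0}\to$ we have $X_{\ge0}\simeq\Phi\pi X$. Both $X$ and $X_{\ge0}$ are left orthogonal to $\mathcal B$, because $GX$ and $G(X_{\ge0})$ lie in $\mathcal D_{\ge0}$. Hence so is $X_{<0}$. Since $X_{<0}\in\operatorname{thick}\mathcal U_{<0}=\operatorname{thick}(W,\mathcal B)$, (P5) gives $X_{<0}\in\operatorname{thick}W$. ∎

**Lemma 6.** *If $\mathcal Q$ has a Serre functor $\mathbb S$, then $\mathbb SE\simeq G^{-1}E[d]$ for every $E\in\mathcal Q$.*

*Proof.* Use Lemmas 5(a), 2, 4(b) and 4(a) in this order, the last together with (5). Naturally in $E'$, we obtain
$$\begin{aligned}
D\operatorname{Hom}_{\mathcal Q}(E,E')&\simeq D\operatorname{Hom}_{\mathcal S}(\Phi E,\Phi E')\simeq\operatorname{Hom}_{\mathcal S}(\Phi E',G^{-1}\Phi E[d])\\
&\simeq\operatorname{Hom}(G\Phi E',\Phi E[d])\simeq\operatorname{Hom}_{\mathcal Q}(E',G^{-1}E[d]).
\end{aligned}$$
The claim follows from Yoneda's lemma. ∎

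## 4. The vanishing theorem

Put
$$\mathcal Z=\{X\in\mathcal D:\operatorname{Hom}(X,\mathcal U[l])=0=\operatorname{Hom}(\mathcal U,X[l])\text{ for all }l>0\}.$$
Clearly $G\mathcal Z=\mathcal Z$.

**Proposition 7.** *Assume* (K).

(a) *An object of $\mathcal D$ lies in $\mathcal Z$ if and only if it satisfies* (R1) *and* (R2).

(b) *If $X,Y\in\mathcal Z$ and $l>0$, then $\operatorname{Hom}(X,Y[l])\simeq\operatorname{Hom}_{\mathcal Q}(\pi X,\pi Y[l])$.*

(c) *If $X,Y\in\mathcal Z$ and $l<0$, then $\operatorname{Hom}(X,Y[l])=0$.*

*Proof.* Let $\mathcal U^-$ and $\mathcal U^+$ be the extension closures of $\bigcup_{p\ge0}\mathcal U[-p]$ and $\bigcup_{p\ge0}\mathcal U[p]$, respectively. By (K),
$$\operatorname{Hom}(\mathcal U^-,\mathcal U^+[l])=0\quad(l>0),\qquad \operatorname{Hom}(\mathcal U^+,\mathcal U^-[l])=0\quad(l<0).\tag{6}$$

Identify $D^b(A)$ with $K^b(\operatorname{proj}\operatorname{End}_AT_i)$ and consider minimal complexes. This shows that (R1) in degree $i$ implies $X_i\langle i\rangle\in\mathcal U^-$, and that (R2) in degree $i$ implies $(LX)_i\langle i\rangle\in\mathcal U^+$. The complexes $X_{\le m}$ and $(LX)_{\ge m}$ live in finitely many degrees. Filtering them by degree gives
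$$\begin{aligned}
&\text{(R1) in all degrees}\le m\ \Longrightarrow\ X_{\le m}\in\mathcal U^-,\\
&\text{(R2) in all degrees}\ge m\ \Longrightarrow\ (LX)_{\ge m}\in\mathcal U^+.
\end{aligned}\tag{7}$$

(a) By (P1) and (2),
$$\operatorname{Hom}(X,U_i[l])=\operatorname{Hom}(X_{\le i},U_i[l]),$$
$$\operatorname{Hom}(U_i,X[l])=\operatorname{Hom}(U_i,LX[l])=\operatorname{Hom}(U_i,(LX)_{\ge i}[l]).$$
So (R1) and (R2) imply $X\in\mathcal Z$, by (6) and (7).

Conversely, let $X\in\mathcal Z$ and $l>0$. By (P1), the truncation triangles give exact sequences
$$\operatorname{Hom}(X,U_i[l])\to\operatorname{Hom}_A(X_i,T_i[l])\to\operatorname{Hom}(X_{<i},U_i[l+1]),$$
$$\operatorname{Hom}(U_i,LX[l])\to\operatorname{Hom}_A(T_i,(LX)_i[l])\to\operatorname{Hom}(U_i,(LX)_{>i}[l+1]).$$
The left-hand terms vanish. By (6) and (7), the first sequence gives (R1) by ascending induction on $i$. The second gives (R2) by descending induction on $i$.

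(b) For $m\gg0$, (P1) gives
$$\operatorname{Hom}^*(X,LY)=\operatorname{Hom}^*(X_{\le m},(LY)_{\ge-m}).$$
By (a), (6) and (7), $\operatorname{Hom}(X,LY[l])=0$ for $l>0$. Now use (2).

(c) The functor $X\mapsto X^\dagger=(\nu^{-1}X)^*$ is a duality from $\mathcal D$ to $D^b(\operatorname{gr}\Lambda^{\rm op})$. By (1), $X^\dagger\simeq DLX$. In particular, $U^\dagger\simeq DU$ for $U\in\mathcal U$.

Fix $U\in\mathcal U$ and $l<0$. By (P2), for $m\gg0$ we have
$$\begin{aligned}
\operatorname{Hom}(X,U[l])&\simeq\operatorname{Hom}_{\Lambda^{\rm op}}(DU,DLX[l])\\
&\simeq\operatorname{Hom}_{\Lambda^{\rm op}}(DU,(DLX)_{\le m}[l])\\
&\simeq\operatorname{Hom}((LX)_{\ge-m},U[l]).
\end{aligned}$$
The last group vanishes by (6) and (7). Consequently $\operatorname{Hom}(X,\mathcal U^-[l])=0$ for all $l<0$.

By (P2) again, $\operatorname{Hom}(X,Y[l])=\operatorname{Hom}(X,Y_{\le m}[l])$ for $m\gg0$. This vanishes because $Y_{\le m}\in\mathcal U^-$. ∎

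## 5. Proof of Theorem 3

Put $M=\Phi E$, $V=W\oplus M$, $B=\operatorname{End}_{\mathcal S}V$ and $C=\operatorname{End}_{\mathcal Q}E$.

**Step 1: reduction.** By Lemma 5(a), $B$ is triangular with diagonal blocks $\operatorname{End}_{\mathcal S}W$ and $C$. By Lemma 5(b), $B$ has finite global dimension if and only if $C$ does.

Suppose $V$ is tilting. Then $E$ has no self-extensions, by Lemma 5(a). Applying (P5) in $\mathcal S$ with $\mathcal B=\operatorname{thick}W$ gives $\Phi\mathcal Q\subseteq\operatorname{thick}M$. Hence $E$ generates $\mathcal Q$.

So both sides of the claimed equivalence imply that $E$ is tilting and $\operatorname{gl.dim}C<\infty$. We assume this in Steps 2–4. Then $\mathcal Q\simeq D^b(C)$ has a Serre functor, and $V$ generates $\mathcal S$ by Lemma 5(c).

**Step 2: reformulation.** By Lemma 6, $G$ agrees on objects with $\nu_d^{-1}$ under the equivalence $\mathcal Q\simeq D^b(C)$. By (P6), the bound $\operatorname{gl.dim}C\le d$ is therefore equivalent to
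$$\operatorname{Hom}_{\mathcal Q}(E,G^jE[l])=0\qquad(j\ge0,\ l>0).\tag{8}$$

If $V$ is tilting, Lemma 2 shows that $G$ also agrees on objects with $\nu_d^{-1}$ under $\mathcal S\simeq D^b(B)$. Moreover, $LV$ lives in negative degrees, and $G^{j+1}V\in\mathcal D_{\ge0}$ for $j\ge0$. By Lemma 4(b) and (P6), $V$ is a $d$-RI tilting object if and only if
$$\operatorname{Hom}(V,G^jV[l])=0\qquad(j\ge0,\ l\ne0).\tag{9}$$

**Step 3: sufficiency.** Assume (K) and (8), and that $M$ satisfies (R1) and (R2). Then $W\in\mathcal Z$ by (K), and $M\in\mathcal Z$ by Proposition 7(a). So $G^jV\in\mathcal Z$ for all $j$.

For $l<0$, condition (9) follows from Proposition 7(c). For $l>0$, it follows from Proposition 7(b) and (8).

**Step 4: necessity.** Assume (9), and let $l\ne0$.

The group $\operatorname{Hom}(V,G^jW[l])$ vanishes for $j\ge0$ by (9). It vanishes for $j<0$ because $GV\in\mathcal D_{\ge0}$ and $G^{j+1}W\in\mathcal U_{<0}$. Since $\mathcal U=\operatorname{add}\{G^jW\}$, this gives both (K) and $\operatorname{Hom}(M,\mathcal U[l])=0$.

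The group $\operatorname{Hom}(G^jW,M[l])$ vanishes for $j\le0$ by (9). It vanishes for $j\ge1$ by Lemma 4(a), since $\pi G^jW=0$.

Thus $M\in\mathcal Z$. Proposition 7(a) gives (R1) and (R2), and Proposition 7(b) together with (9) gives (8).

**Step 5: the last assertion.** Let $W$ be a summand of a $d$-RI tilting object. Since $\pi G^jW=0$, Lemma 2 identifies $G^jW$ with $\nu_d^{-j}W$. By Lemma 4(b), $\operatorname{Hom}(W,G^jW[l])=0$ for $j\ge0$ and $l\ne0$. As in Step 4, this gives (K). ∎

## 6. Applications

### 6.1 Tilting sheaves

**Corollary 8.** *Assume* (N) *and $\operatorname{proj.dim}_AT+\operatorname{inj.dim}_AT<n$; the latter always holds if $A$ is semisimple. Suppose $E\in\operatorname{qgr}\Lambda$ is a tilting object of $\mathcal Q$ with $\operatorname{gl.dim}\operatorname{End}E\le d$. Put $s=\operatorname{inj.dim}_AT$. The following are equivalent.*

1. *$\Lambda$ is $n$-$T$-Koszul.*
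2. *$W\oplus\Phi(E\langle-m\rangle)[-s]$ is a $d$-RI tilting object for all $m\gg0$.*
3. *$W$ is a summand of some $d$-RI tilting object of $\mathcal S$.*

*Proof.* By Theorem 1 it suffices to show that $E\langle-m\rangle[-s]$ is regular for $m\gg0$. By (P3), there are $g$ and $j_0$ such that every $E_j$ has cohomology in $[0,g]$, and $E_j$ is a module for $j\ge j_0$.

For $m\ge j_0$, $i\ge0$ and $l>0$, we have $\operatorname{Ext}_A^{l+s}(E_{m+i},T)=0$. This is the first regularity condition.

The second asks that $\operatorname{Ext}_A^{l-s}(T,E_{m-i})=0$ for $i\ge1$ and $l\ge ni$. If $m-i\ge j_0$, this holds because $l-s\ge n-s>\operatorname{proj.dim}T$. Otherwise $i>m-j_0$, and so $l-s>g+\operatorname{proj.dim}T$ once $m$ is large. ∎

### 6.2 Commutative rings

Here Koszulity can be detected from the triangulated category $\mathcal S$ and the integer $d$ alone, without specifying a tilting object.

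**Corollary 9.** *Let $R$ be a standard graded commutative Gorenstein algebra of dimension $e$ and $a$-invariant $a\ge1$, and put $d=a+e-1$. Let a finite group $\Sigma$, of order invertible in $k$, act on $R$ by graded automorphisms. Let $\Lambda=R\#\Sigma$ be the skew group algebra.*

(a) *If $\mathcal S\simeq D^b(B)$ for some $d$-RI algebra $B$, then $R$ is Koszul.*

(b) *The converse holds if $\operatorname{qgr}\Lambda$ contains a tilting object whose endomorphism algebra has global dimension at most $d$.*

(c) *Let $\Sigma=1$ and let $R$ have at most an isolated singularity. Then $\mathcal S\simeq D^b(B)$ for some $d$-RI algebra $B$ if and only if $R$ is Koszul and $e\le1$.*

*Proof.* The algebra $\Lambda$ is AS-Gorenstein with invariants $e$ and $a$, and $\mu$ is the twist by a character of $\Sigma$. The algebra $A=k\Sigma$ is semisimple, so (N) holds with $n=1$ and $\operatorname{add}T=\operatorname{add}A$. We also have
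$$\operatorname{Ext}^l_{\operatorname{gr}\Lambda}(A,A\langle j\rangle)\simeq\operatorname{Ext}^l_{\operatorname{gr}R}(k,k\langle j\rangle)\otimes k\Sigma.$$
Thus (b) follows from Corollary 8.

(a) The object $W$ corresponds to a bounded complex of projective $B$-modules. As $B$ is $d$-RI, there is a constant $c$ with $\operatorname{Hom}_{\mathcal S}(W,\nu_d^{-j}W[l])=0$ for all $j\ge0$ and $|l|>c$. By Lemmas 2 and 4(b), $\operatorname{Ext}^l_{\operatorname{gr}R}(k,k\langle j\rangle)=0$ for $|l-j|>c$.

So $k$ has finite regularity over $R$. By Avramov–Peeva [AP], a standard graded commutative algebra with this property is Koszul.

(c) If $e\le1$, then $\operatorname{Proj}R$ is a finite reduced scheme, possibly empty. Its structure sheaf is tilting with semisimple endomorphism algebra, so (a) and (b) apply. If $e\ge2$, Gélinas [Ge, Chapter 2] showed that $\mathcal S$ can have a tilting object only when $a<0$. ∎

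**Points.** Let $R$ be the coordinate ring of an arithmetically Gorenstein finite set $Z\subset\mathbb P^r$, with $a\ge1$. The sheaf $\mathcal O_Z$ is regular. By Theorem 1, $R$ is Koszul if and only if
$$\bigoplus_{i=1}^a\Omega^ik\langle-i\rangle\ \oplus\ \bigoplus_{z\in Z}R/I(z)$$
is an $a$-RI tilting object. For example, $r\ge2$ quadrics meeting transversally in $\mathbb P^r$ give an $(r-1)$-RI algebra with $2^r+r-1$ simple modules.

**Curves.** Let $R$ be the canonical ring of a smooth non-hyperelliptic complex projective curve $Y$ of genus at least $3$, so that $e=2$ and $a=1$. Suppose $\Sigma\subseteq\operatorname{Aut}Y$ and $Y/\Sigma\simeq\mathbb P^1$. Then $\operatorname{qgr}\Lambda$ is the category of coherent sheaves on a weighted projective line. It has a tilting bundle whose endomorphism algebra has global dimension at most $2$ [GL].

By Petri's theorem and [PP], $R$ is Koszul exactly when $Y$ is neither trigonal nor a plane quintic. These are therefore exactly the cases in which $\underline{\mathrm{CM}}^{\mathbb Z}(R\#\Sigma)$ is the derived category of a $2$-RI algebra.

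### 6.3 One-point extensions

The next result is a one-dimensional analogue of the trivial extension criterion [HS, Corollary 2]. It allows any $n$ and non-semisimple $A$.

Let $A$ be a basic finite dimensional algebra of finite global dimension. Let $N_1,\dots,N_r$ be non-zero finite dimensional $A$-modules whose sum $N$ is faithful. Then $A$ is a subalgebra of $\Delta=\prod_s\operatorname{End}_k(N_s)^{\rm op}$. Let $A^\perp\subseteq\Delta$ be its orthogonal for the trace form, and put
$$\Lambda=A\oplus A^\perp t\oplus\Delta t^2\oplus\Delta t^3\oplus\cdots\ \subseteq\ \Delta[t].$$
For $A=k$ and $r=1$ this order appears in [Po].

**Corollary 10.** *The algebra $\begin{pmatrix}k^r&N\\0&A\end{pmatrix}$ is $n$-RI if and only if $\operatorname{proj.dim}_AN<n$ and $\Lambda$ is $n$-$A$-Koszul.*

*Proof.* The algebra $\Lambda$ is finite over $k[t^2]$, hence noetherian. Pair $x,y\in\Delta[t^{\pm1}]$ by taking the coefficient of $t$ in $\operatorname{tr}(xy)$. Then $\Lambda$ is its own orthogonal, so there is an exact sequence of bimodules
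$$0\to\Lambda\to\Delta[t^{\pm1}]\to D\Lambda\langle1\rangle\to0.$$
The middle term is the localization of $\Lambda$ at $t^2$. It is flat and self-dual, hence graded injective, and it is torsion-free. So $\Lambda$ is AS-Gorenstein with $e=a=1$ and $\mu=\mathrm{id}$. Thus (N) holds for $T=A$ with $d=n$.

Localization also gives $\operatorname{qgr}\Lambda\simeq\operatorname{mod}\Delta$. Hence $E=\pi(N\otimes k[t])[1-n]$ is tilting, with $\operatorname{End}E=k^r$ and $E_i=N[1-n]$ for all $i$. The second regularity condition is automatic. The first says $\operatorname{Ext}_A^{\ge n}(N,A)=0$, that is, $\operatorname{proj.dim}N<n$.

Finally, $W=A\langle-1\rangle[-n]$. By Lemma 4(b), (2), (3) and (P1),
$$\operatorname{Hom}_{\mathcal S}(W,\Phi E[l])=\operatorname{Hom}_A(A,N[l]),\qquad \operatorname{Hom}_{\mathcal S}(W,W[l])=\operatorname{Hom}_A(A,A[l]).$$
By Lemma 5, $W\oplus\Phi E$ is therefore always tilting, with the stated endomorphism algebra. Now apply Theorem 1. ∎

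### 6.4 Geigle–Lenzing projective spaces

Let $\operatorname{char}k\ne2$. Let $\ell_1,\dots,\ell_m$ be linear forms on $\mathbb P^d$ in general position, with $m>d+1$, and put $K=\{\lambda\in k^m:\sum\lambda_i\ell_i=0\}$. The ring
$$R_K=k[X_1,\dots,X_m]\big/\big(\textstyle\sum\lambda_iX_i^2:\lambda\in K\big)$$
is graded by $\mathbb L=\langle x_1,\dots,x_m,c\mid2x_i=c\rangle$, with $\deg X_i=x_i$. This group is ordered by the monoid generated by the $x_i$. The Geigle–Lenzing projective space $\mathbb X$ with all weights $2$ is defined by $\operatorname{coh}\mathbb X=\operatorname{qgr}^{\mathbb L}R_K$.

We use two results of [HIMO].

* The bundle $\bigoplus_{x\in[0,dc]}\mathcal O(x)$ is tilting. Its endomorphism algebra $A^{\rm ca}$ has global dimension at most $2d$.
* Put $\delta=dc+2\big((m-d-1)c-\sum x_i\big)=(m-d-2)c$. The natural functor $D^b(\operatorname{mod}^{[0,\delta]}R_K)\to\underline{\mathrm{CM}}^{\mathbb L}R_K$ is an equivalence. Here $\operatorname{mod}^{[0,\delta]}$ denotes the modules supported in degrees $[0,\delta]$.

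For $2m\le3d+4$, it is also shown in [HIMO] that $\underline{\mathrm{CM}}^{\mathbb L}R_K$ has a tilting object whose endomorphism algebra has global dimension at most $d$. The authors expect such objects to lift to $d$-tilting bundles on $\mathbb X$. That expectation would imply the following statement, which we prove directly.

**Corollary 11.** *If $m\ge d+3$ and $2m\le3d+4$, then $\mathbb X$ is derived equivalent to a $d$-RI algebra.*

*Proof.* Put $e=m-d-1=\dim K\ge2$ and $R'=R_{K^\perp}$. A non-zero vector of $K$ has at least $d+2$ non-zero coordinates. So the $m$ coordinate functions on $K$ are in general position. Their space of relations is $K^\perp$. Thus $R'$ is again a Geigle–Lenzing ring with all weights $2$, now of Krull dimension $e$.

The ring $R'$ is a complete intersection of $d+1$ quadrics, so it is Koszul. Its $a$-invariant is $a=2d+2-m\ge1$, and $a+e-1=d$.

Write $\mathbb L=\mathbb Zx_1\oplus\mathbb L_{\rm tors}$, and let $\Sigma$ be the character group of $\mathbb L_{\rm tors}$. Then $\operatorname{mod}^{\mathbb L}R'\simeq\operatorname{gr}(R'\#\Sigma)$. By the first quoted result, $\operatorname{qgr}^{\mathbb L}R'$ has a tilting bundle whose endomorphism algebra has global dimension at most $2(e-1)\le d$. Corollary 9(b) gives
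$$\underline{\mathrm{CM}}^{\mathbb L}R'\simeq D^b(B)\quad\text{for a $d$-RI algebra }B.$$

It remains to identify this category with $D^b(\operatorname{coh}\mathbb X)$. For $R'$ we have $\delta=(m-e-1)c=dc$. By the second quoted result, the category is $D^b(\operatorname{mod}^{[0,dc]}R')$.

Extensions between simple modules in $\operatorname{mod}^{[0,dc]}R'$ are computed by restricting minimal free resolutions to the interval $[0,dc]$. Let $|x|\in\mathbb Z$ be the total degree of $x$. Since $R'$ is Koszul, $\bigoplus_{x\in[0,dc]}k\langle x\rangle[|x|]$ is a tilting object. Its endomorphism algebra is $(\Gamma_{y-x})_{x,y\in[0,dc]}$, where $\Gamma$ is the quadratic dual of $R'$:
$$\Gamma=k\langle Y_1,\dots,Y_m\rangle\big/\big(Y_iY_j+Y_jY_i\ (i\ne j),\ \textstyle\sum\lambda_iY_i^2\ (\lambda\in K)\big).$$

Define a bicharacter $\beta$ of $\mathbb L$ by $\beta(x_i,x_j)=-1$ for $i>j$ and $\beta(x_i,x_j)=1$ otherwise. The twisted product $u*v=\beta(\deg u,\deg v)uv$ turns $\Gamma$ into $R_K$. Rescaling the morphisms from $x$ to $y$ by $\beta(y-x,x)$ therefore identifies $(\Gamma_{y-x})$ with $((R_K)_{y-x})=A^{\rm ca}$.

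Hence $D^b(\operatorname{coh}\mathbb X)\simeq D^b(A^{\rm ca})\simeq D^b(B)$. ∎

The first case is $\mathbb P^2$ with five lines of weight $2$. The algebras $R'\#\Sigma$ also show that the conditions of Theorem 1 are met in every dimension $e\ge2$.

### 6.5 Finite dimensional examples that are not self-injective

Let $\Lambda'$ be given by the arrows $\alpha\colon0\to1$ and $\beta\colon1\to0$ of degree $1$, the arrow $\gamma\colon1\to2$ of degree $0$, and the relations $\alpha\beta=\beta\alpha=0$. It has injective dimension $1$ on both sides.

Take $T=D\Lambda'_0=S_0\oplus S_1\oplus J$, where the $S_i$ are simple and $J=e_1\Lambda'_0$. The minimal injective resolutions of these three modules are, respectively,
$$I_0\to I_1\langle-1\rangle\to I_0\langle-2\rangle\to\cdots,$$
$$I_1\to I_0\langle-1\rangle\to I_1\langle-2\rangle\to\cdots,$$
$$I_2\to I_0\langle-1\rangle\to I_1\langle-2\rangle\to\cdots.$$
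Applying $\operatorname{Hom}_{\Lambda'}(D\Lambda',-)$ gives
$$\nu^{-1}S_0=J\langle1\rangle,\qquad\nu^{-1}S_1=S_0\langle1\rangle,\qquad\nu^{-1}J=S_1[-1].$$
Now let $\Lambda''$ be any graded Frobenius algebra of highest degree $a$ with $\Lambda''_0=k$. Then $\Lambda'\otimes\Lambda''$ is Gorenstein but not self-injective. It satisfies (N) for $T\otimes k$, with $n=1$, $d=a$ and $(a_s)=(a+1,a+1,a)$.

## 7. Dropping Nakayama invariance

Let $\Lambda$ be AS-Gorenstein with $a\ge1$, put $d=na+e-1$, and let $T$ be any tilting $A$-module. Define
$$T_i=T_{\mu^{-q}}[ni],\qquad\text{where }q=\lfloor i/a\rfloor+1.$$
Then $GU_i\simeq U_{i+a}$, so (H) holds with $W=\bigoplus_{i=1}^aF^{-i}T$. Condition (K) reads
$$\operatorname{Ext}^l_{\operatorname{gr}\Lambda}(T,T_{\mu^{-q}}\langle j\rangle)=0\quad\text{whenever }l\ne nj\text{ and }|j-aq|<a.\tag{10}$$
Thus Theorem 3 applies in every dimension with no invariance hypothesis. For $e=0$ it gives the following.

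**Corollary 12.** *Let $\Lambda$ be graded Frobenius of highest degree $a\ge1$, and let $T$ be any tilting $A$-module. Then $\widetilde T$ is an $(na-1)$-RI tilting object if and only if* (10) *holds.*

Condition (10) cannot be replaced by $n$-$T$-Koszulity in either direction. To see this, let $H$ be a connected representation infinite hereditary algebra. Put $A=H\times H$ and $\Lambda=A\oplus(DA)_\rho$, where $\rho$ swaps the two factors. Then $a=1$, and we take $n=2$, so $d=1$.

By Lemmas 4 and 5, $\mathcal S\simeq D^b(A)$. By Lemma 2, $G$ acts on objects as $\tau^{-1}$. Twisting by $\mu$ swaps the factors, so $F(X,Y)\simeq(\tau^{-1}Y,\tau^{-1}X)$. Therefore:

* $\Lambda$ is $2$-$T$-Koszul if and only if $\operatorname{Hom}_A(T,F^jT[l])=0$ for all $j\ge0$ and $l\ne0$;
* $\widetilde T=T$ is a $1$-RI tilting object if and only if $\operatorname{End}_AT$ is $1$-RI.

*Representation infinite but not Koszul.* Take $T=(H,\tau^{-2}H)$. Then $\operatorname{End}_AT=H\times H$ is $1$-RI. However, $\operatorname{Ext}_A^1(T,FT)$ contains $\operatorname{Ext}^1_H(\tau^{-2}H,\tau^{-1}H)\ne0$.

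*Koszul but not representation infinite.* Let $H$ have type $\widetilde D_4$, so that it is derived equivalent to the weighted projective line of type $(2,2,2)$. Let $T'$ be a preprojective tilting $H$-module corresponding to a $\tau$-translate of the canonical tilting bundle $\bigoplus_{0\le x\le c}\mathcal O(x)$.

Here $\tau^{-2}$ is the twist by $c$, so Serre duality gives $\operatorname{Hom}(T',\tau^{-2j}T'[l])=0$ for $j\ge0$ and $l\ne0$. For $T=(T',\tau^{-1}T')$ we have $FT=(\tau^{-2}T',\tau^{-1}T')$ and $F^2T=\tau^{-2}T$. Hence $\Lambda$ is $2$-$T$-Koszul. But $\operatorname{End}_HT'$ is the canonical algebra of type $(2,2,2)$, which has global dimension $2$. So $\operatorname{End}_AT$ is not $1$-RI.
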